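\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}

\title{Local Statistics for Zeros in Arbitrary Linear Families\\ of Artin-Schreier $L$-functions}
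\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the low-lying zero statistics of an arbitrary linear system of Artin-Schreier curves over a fixed, sufficiently large finite field. Suppose that the $L$-functions have degree $N$ and the system has dimension at least $\delta N$, with $\delta>0$ as small as we like. We show that all $n$-level densities agree with the unitary or the symplectic model for Fourier support of any given size below $2\delta$, unless a positive proportion of the curves have an additional symmetry. This applies to polynomials with exponents in a set of positive density and, over a large prime field, to arbitrary $p$-groups of Dirichlet characters whose size is a small power of the modulus. The main tool is a stable version of Clifford's theorem for an arbitrary space of differentials.
\end{abstract}

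\section{Introduction}

Katz and Sarnak \cite{KS} predicted that the local statistics of zeros in a family of $L$-functions depend only on the symmetry type of the family. Over a fixed finite field this has been tested one family at a time, by calculations that use the exact shape of the family. In the present work we prove a statement which is uniform in the family. We take any linear system of Artin-Schreier curves whose dimension is proportional to the conductor, and we compute all of its $n$-level densities up to the natural barrier for the Fourier support.

The local statistics of Artin-Schreier (A-S) $L$-functions were first studied by Entin \cite{Ent12,Ent13}. Entin and Pirani \cite{EP} computed the 2-level density of the polynomial family and the 1-level densities of the odd polynomial and ordinary families, over every finite field of odd order. For a family $\cF$ of $L$-functions of degree $N$ their ranges of support equal $2\log_q|\cF|/N$, which they identify as the barrier for existing methods. They point out \cite[\S6.1]{EP} that their argument depends on a special property of the group of characters involved and gives nothing comparable for a general group of similar size. Mesoscopic statistics and moments of A-S families were studied in \cite{BDFL,FJL}, and the limit $q\to\infty$ in \cite{Kat}. For large fixed $q$, cohomological methods give stronger results in particular families, such as the quadratic characters \cite{BDPW,MPPRW,Wan} and the even characters modulo $x^d$ \cite{Saw}. For moments over thin groups of characters of $\Z$ see \cite{MS}.

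Let $q$ be a power of a prime $p>2$, put $k=\overline\F_q$, and fix a nontrivial character $\psi$ of $\F_p$. Let $D\neq0$ be an effective divisor on $\PP^1_{\F_q}$ with multiplicities prime to $p$, and let $\cL(D)\subset\F_q(x)$ be the space of functions with poles bounded by $D$. If $f$ has polar divisor $D$, the zeta function of the curve $y^p-y=f(x)$ has the factor
$$L(u,f,\psi)=\exp\Bigg(\sum_{r\ge1}\ \sum_{\substack{\alpha\in\PP^1(\F_{q^r})\\ f(\alpha)\ne\infty}}\psi(\tr_{q^r/p}f(\alpha))\frac{u^r}r\Bigg)=\prod_{j=1}^N\left(1-q^{1/2}e^{2\pi i\theta_j}u\right),$$
where $N=\deg D+\deg D_{\rm red}-2$ and $\theta_j\in\R/\Z$.

Given $f_0\in\cL(D)$ and an $\F_q$-subspace $H\subset\cL(D)$, the set
$$\cF=\{f\in f_0+H:\ f\text{ has polar divisor }D\}$$
is called a \emph{linear family} if it is nonempty. Its \emph{dimension} is
$$h=\dim_{\F_q}\{f':f\in H\}.$$
If the elements of $H$ are in the usual normal form, with no exponents divisible by $p$, then $h$ is the dimension of $H$ modulo constants and the barrier is $2h/N+o(1)$.

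Next we describe the symmetry type. A \emph{correspondence} is a pair $(Z,s)$, where $s=\pm1$ and $Z\subset\PP^1\times\PP^1$ is an irreducible curve over $k$ on which both coordinates $x,y$ are nonconstant. It is a \emph{symmetry} of $f$ if
$$f(x)+sf(y)=g^p-g\quad\text{for some }g\in k(Z).$$
The diagonal $(\Delta,-1)$ is a symmetry of every $f$. If $f\circ\iota=-f$ for an involution $\iota$ with graph $\Gamma_\iota$, then $(\Gamma_\iota,+1)$ is a symmetry of $f$. We consider sequences of linear families over a fixed $\F_q$ with $N\to\infty$, and distinguish two types.
\begin{enumerate}
\item The sequence is of \emph{unitary type} if for each correspondence other than $(\Delta,-1)$, the proportion of $f\in\cF$ having it as a symmetry tends to $0$.
\item The sequence is of \emph{symplectic type} if there is an involution $\iota\in\mathrm{PGL}_2(\F_q)$ with $f\circ\iota=-f$ for all members, and the proportion above tends to $0$ for each correspondence other than $(\Delta,-1)$ and $(\Gamma_\iota,+1)$.
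\end{enumerate}
A condition of this kind is needed to exclude, for instance, families of compositions $g\circ\phi$ with $\phi$ fixed, whose $L$-functions factor.

For a Schwartz function $\Phi\in\mathcal S(\R^n)$ put $\hat\Phi(\tau)=\int\Phi(t)e^{-2\pi i\tau\cdot t}\,\mathrm dt$ and $\Phi_N(t)=\sum_{a\in\Z^n}\Phi(N(t+a))$. The \emph{$n$-level density} is
$$W_n(f,\Phi)=\sum_{j_1,\ldots,j_n\text{ distinct}}\Phi_N(\theta_{j_1},\ldots,\theta_{j_n}).$$
The same formula defines $W_n(U,\Phi)$ for $U\in\U(N)$ with eigenvalues $e^{2\pi i\theta_j}$. We write $\mean{\cdot}$ for the mean with respect to the uniform or the Haar measure. It is classical \cite{KS} that
$$\lim_{N\to\infty}\mean{W_n(U,\Phi)}_{U\in\U(N)}=\int_{\R^n}\Phi(t)\det\left(\frac{\sin\pi(t_i-t_j)}{\pi(t_i-t_j)}\right)_{i,j\le n}\mathrm dt.$$
Let $G=\U$ or $\USp$. We say that a sequence of families \emph{has $G$-statistics with support $\sigma$} if
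$$\mean{W_n(f,\Phi)}_{f\in\cF}-\mean{W_n(U,\Phi)}_{U\in G(N)}\longrightarrow0$$
for every $n\ge1$ and every $\Phi\in\mathcal S(\R^n)$ with $\hat\Phi$ supported in $|\tau_1|+\cdots+|\tau_n|\le\sigma$.

\begin{theorem}[$n$-level densities of an arbitrary linear family]\label{thm:main}
Let $0<\sigma<2\delta$. There is a constant $q_0(\delta,\sigma)$ such that the following holds for every fixed odd $q\ge q_0(\delta,\sigma)$. Consider a sequence of linear families over $\F_q$ with $N\to\infty$ and $h\ge\delta N$.
\begin{enumerate}
\item[(i)] If it is of unitary type, it has $\U$-statistics with support $\sigma$.
\item[(ii)] If it is of symplectic type, it has $\USp$-statistics with support $\sigma$.
\end{enumerate}
\end{theorem}

Over a prime field every group of A-S characters is a vector space, and we obtain a result on general groups of characters. Symmetries of Dirichlet characters are defined in section \ref{sec:char}.

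\begin{theorem}[Arbitrary groups of Dirichlet characters]\label{thm:groups}
Let $0<\sigma<2\delta$ and fix a prime $p\ge p_0(\delta,\sigma)$. Let $Q\in\F_p[x]$ run through monic polynomials with $\deg Q\to\infty$. Let $\mathcal G$ be any group of Dirichlet characters modulo $Q$ whose Sylow $p$-subgroup has order at least $p^{\delta\deg Q}$. Let $\cF\ne\emptyset$ be the set of primitive characters in a coset of $\mathcal G$. If the sequence $\cF$ is of unitary type, it has $\U$-statistics with support $\sigma$.
\end{theorem}

In the following applications no hypothesis on symmetries remains. In each of them we assume $0<\sigma<2\delta$ and $q\ge q_0(\delta,\sigma)$.

\begin{corollary}[Sparse polynomials]\label{cor:sparse}
Let $J$ be a set of positive integers prime to $p$ with $|J\cap[1,d]|\ge\delta d$ for all large $d$. Assume that no prime divides all but finitely many elements of $J$. For $d\in J$ consider the family of polynomials $\sum_{j\in J}a_jx^j$ of degree $d$. These families have $\U$-statistics with support $\sigma$ if $J$ contains infinitely many even numbers, and $\USp$-statistics with support $\sigma$ if it contains none.
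\end{corollary}

\begin{corollary}[Short intervals]\label{cor:short}
Let $0<\lambda<1$ and $\delta<\lambda(1-1/p)$. For any polynomials $f_0$ of degree $d\to\infty$ prime to $p$, the families $\{f_0+g:\deg g\le\lambda d\}$ have $\U$-statistics with support $\sigma$.
\end{corollary}

\begin{corollary}[The families of Entin and Pirani]\label{cor:EP}
The polynomial family (if $\delta<1-1/p$) and the ordinary family with any sequence of fixed denominators (if $\delta<1/2$) have $\U$-statistics with support $\sigma$. The odd polynomial family (if $2\delta<1-1/p$) has $\USp$-statistics with support $\sigma$.
\end{corollary}

\begin{rem}
We do not prove the conjecture of \cite{EP} that the restriction on the support can be removed. Unlike \cite{EP}, we also need $q$ to be large. The constant $q_0$ is explicit, see (\ref{eq:q0}), and depends neither on $n$ nor on the family. Some lower bound on $q$ is unavoidable in our formulation: for $q=p$ the space $H=\{g^p-g:\deg g<d/p\}$ has $h\asymp d/p$, yet all members of $f_0+H$ have the same $L$-function.
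\end{rem}

\begin{rem}
Our formula for the means of trace products (Proposition \ref{prop:wick}) holds with no assumption on symmetries. The type of the family is used only to match that formula with a classical group.
\end{rem}

As in \cite{EP}, the explicit formula reduces the problem to counting tuples of primes of total degree $R<2h$ on which all the characters of the family agree. The diagonal tuples number about $q^{R/2}$. The Riemann Hypothesis bounds the others by the same power of $q$, so we must improve on it, and we have no description of the tuples to work with. We view them as points on a variety of zero-cycles. The tangent space argument behind Clifford's theorem shows that this variety has dimension at most $R/2$. Our main new result, Theorem \ref{thm:clifford}, says that the dimension is smaller by a positive multiple of $h$ once we discard the cycles having two points in a fibre of a certain map $\phi$ of bounded degree. The variety has degree $2^{O(N)}$, which the saving absorbs when $q$ is large. The discarded cycles produce the random matrix terms.

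In section \ref{sec:char} we pass to characters and to means of traces. Section \ref{sec:clifford} proves the stable version of Clifford's theorem and can be read on its own. We bound the off-diagonal terms in section \ref{sec:off} and prove Theorem \ref{thm:main} in section \ref{sec:density}. Section \ref{sec:app} contains the proofs of Theorem \ref{thm:groups} and the corollaries.

\section{Reformulation in terms of characters}\label{sec:char}

\subsection{Linear families of characters}

A \emph{character} will mean a finite order character of the id\`ele class group of $\F_q(x)$, which we also view as a Galois character. See \cite[Chapter 9]{Ros} for background. Let $\m$ be an effective divisor of degree $N+2$, and from now on put $D=\m-\m_{\rm red}$. If $\chi$ has conductor $\m$, then by Weil's theorem $L(u,\chi)=\prod_{j=1}^N(1-q^{1/2}e^{2\pi i\theta_j}u)$ with $\theta_j$ real.

Let $r\neq0$ be an integer. If $\alpha\in\PP^1(\F_{q^{|r|}})$ lies over a place $v$ outside $\m$, we put $\chi_r(\alpha)=\chi(v)^{r/\deg v}$. The explicit formula reads
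\begin{equation}\label{eq:explicit}
T^r_\chi:=\sum_{j=1}^Ne^{2\pi ir\theta_j}=-q^{-|r|/2}\sum_{\alpha\in\PP^1(\F_{q^{|r|}})\setminus\m}\chi_r(\alpha).
\end{equation}
Each $f\in\cL(D)$ defines a character $\chi_f$ of conductor dividing $\m$, with $(\chi_f)_r(\alpha)=\psi(\tr_{q^r/p}f(\alpha))$ for $r>0$.

Let $\chi_0$ have conductor dividing $\m$ and let $H\subset\cL(D)$ be an $\F_q$-subspace. Extending the definition in the introduction, we call the collection of those $\chi_0\chi_f$, $f\in H$, which have conductor $\m$ a \emph{linear family} if it is nonempty. Its members are indexed by $f$, and $h$ is defined as before. The families of the introduction are those with $\chi_0=\chi_{f_0}$. A correspondence $(Z,s)$ is a \emph{symmetry} of $\chi$ if $(x^*\chi)(y^*\chi)^s$ is trivial on the absolute Galois group of $k(Z)$. For $\chi=\chi_f$ this agrees with the earlier definition.

We call a linear family \emph{complete} if $\chi_0\chi_f$ has conductor $\m$ for every $f\in H$. Note that the characters of the additive group $H$ are the functions $e_\ell(f)=\psi(\tr_{q/p}\ell(f))$, where $\ell$ runs over the dual space $H^*$.

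\begin{lem}\label{lem:complete}
Let $\omega$ be the number of places in $\m$. The uniform measure on a linear family is a convex combination of uniform measures on complete subfamilies, each attached to a subspace of $H$ of codimension at most $\omega$.
\end{lem}

\begin{proof}
At a place of multiplicity $1$ in $\m$ every $\chi_f$ is unramified, so all the $\chi_0\chi_f$ have the correct conductor there. For a place $v$ of multiplicity $e\ge2$ let $A_v=(1+\mathfrak p_v^{e-1})/(1+\mathfrak p_v^e)$, an $\F_p$-vector space. Then $\chi_0\chi_f$ has conductor $\m$ if and only if it is nontrivial on each $A_v$. For $a\in\prod_vA_v$ let
$$H_a=\{f\in H:(\chi_0\chi_f)(a_v)=\psi(1)\text{ for all such }v\}.$$
Each member of the family lies in exactly $\prod_v(|A_v|/p)$ of these sets, and the other $f\in H$ lie in none. A nonempty $H_a$ is a coset of the common kernel of at most $\omega$ characters $e_\ell$. Since $\ker e_\ell\supset\ker\ell$, it is a disjoint union of cosets of an $\F_q$-subspace of codimension at most $\omega$.
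\end{proof}

For fixed $q$ there are finitely many places of each degree, so $\omega=o(N)$.

\subsection{Means of trace products}

Throughout, $\br=(r_1,\ldots,r_n)$ is a vector of nonzero integers, $|\br|=\sum|r_j|$ and $r_{\min}=\min|r_j|$. Put
$$M^\br_\cF=\Big\langle\prod_jT_\chi^{r_j}\Big\rangle_{\chi\in\cF},\qquad M_G^\br=\Big\langle\prod_j\tr U^{r_j}\Big\rangle_{U\in G(N)}.$$
Let $\Pi_n$ be the set of partitions of $\{1,\ldots,n\}$ into singletons and pairs.

\begin{theorem}[Diaconis-Shahshahani, Diaconis-Evans, Hughes-Rudnick]\label{thm:rmt}
Suppose that $G=\U$ and $|\br|\le2N$, or that $G=\USp$ and $|\br|\le N+1$. Then $M_G^\br=\sum_{\pi\in\Pi_n}\prod_{B\in\pi}c_B$, where
\begin{align*}
c_{\{j\}}&=0,& c_{\{i,j\}}&=|r_i|\,\mathbf 1_{r_i=-r_j}&&\text{for }G=\U,\\
c_{\{j\}}&=-\mathbf 1_{2|r_j},& c_{\{i,j\}}&=|r_i|\,\mathbf 1_{|r_i|=|r_j|}&&\text{for }G=\USp.
\end{align*}
\end{theorem}

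\begin{proof}
See \cite{DS}, \cite[Theorem 2.1]{DE} and \cite[Theorem 3]{HR}. We have expanded the Gaussian moments by Wick's formula.
\end{proof}

\begin{lem}\label{lem:fourier}
Let $E_n(\cF)=N^{-n}\sum_{|\br|\le\sigma N}|M^\br_\cF-M^\br_G|$, the sum being over $\br$ with $n$ entries. If $E_n(\cF)\to0$ for every $n$, then the sequence $\cF$ has $G$-statistics with support $\sigma$.
\end{lem}

\begin{proof}
We have $\Phi_N(t)=N^{-n}\sum_{a\in\Z^n}\hat\Phi(a/N)e^{2\pi ia\cdot t}$. By inclusion-exclusion, $W_n$ is a fixed linear combination, over the partitions $\pi$ of $\{1,\ldots,n\}$, of the sums
$$N^{-n}\sum_a\hat\Phi(a/N)\prod_{B\in\pi}T^{a_B},\qquad a_B=\sum_{j\in B}a_j.$$
The same holds for matrices. If $\pi$ has $m$ parts, each vector $(a_B)$ arises from $O(N^{n-m})$ vectors $a$ with $\hat\Phi(a/N)\neq0$, and it satisfies $\sum|a_B|\le\sigma N$. Since $T^0=N$, the difference of the two means of $W_n$ is $O_\Phi(E_1+\cdots+E_n)$.
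\end{proof}

\section{A stable version of Clifford's theorem}\label{sec:clifford}

Fix $0<\delta,\epsilon\le1$ and $0\neq Q\in k[x]$. In this section $\cW$ is any $k$-subspace of $\{P/Q:P\in k[x],\ \deg P\le N\}$ of dimension $h\ge\delta N$. We think of $w\in\cW$ as the differential $w(x)\,\mathrm dx$. We put
$$\rho=\frac{\delta h}{12},\qquad\eta=\frac{\epsilon\delta^2}{200},$$
and assume that $h$ is large in terms of $\delta,\epsilon$.

\subsection{Special correspondences}

For a correspondence $(Z,s)$ let
$$\cW_{Z,s}=\{w\in\cW:\ w(x)\,\mathrm dx+s\,w(y)\,\mathrm dy=0\text{ on }Z\}.$$

\begin{lem}\label{lem:luroth}
Let $\cW'\subset\cW$ be a subspace of dimension at least $2$. Using L\"uroth's theorem, write $k(\phi)$ for the field generated by the ratios of its elements.
\begin{enumerate}
\item[(i)] We have $(\dim\cW'-1)\deg\phi\le N$.
\item[(ii)] If $\cW'\subset\cW_{Z,s}$ then $\phi(x)=\phi(y)$ on $Z$. There are at most $\deg\phi$ such correspondences.
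\end{enumerate}
\end{lem}

\begin{proof}
{\bf (i)} Write $\cW'=w_0\cdot\{v(\phi):v\in V\}$, where $V$ is a space of polynomials with no common factor. Then $V$ contains some $v_1$ of degree at least $\dim\cW'-1$ and, $k$ being infinite, some $v_2$ coprime to $v_1$. The function $v_1(\phi)/v_2(\phi)$ has degree at least $(\dim\cW'-1)\deg\phi$, and it is a ratio of polynomials of degree at most $N$.

{\bf (ii)} The differentials $\mathrm dx,\mathrm dy$ do not both vanish on $Z$. Hence $w_1(x)w_2(y)=w_2(x)w_1(y)$ on $Z$ for all $w_1,w_2\in\cW'$, and so $\phi(x)=\phi(y)$. This equation defines a curve with at most $\deg\phi$ components. Since $p>2$, at most one sign is possible for each component.
\end{proof}

We call $(Z,s)$ \emph{special} if $\cW_{Z,s}$ has codimension at most $\rho$ in $\cW$. Let $\cW_0$ be the intersection of the spaces $\cW_{Z,s}$ over all special correspondences. From now on $\phi$ denotes a generator of the field of ratios of $\cW_0$.

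\begin{lem}\label{lem:phi}
We have $\dim\cW_0\ge5h/6$ and $\deg\phi\le2/\delta$. Moreover $\phi(x)=\phi(y)$ on every special correspondence.
\end{lem}

\begin{proof}
Take any set of at most $3/\delta$ special correspondences. The intersection of their spaces has dimension at least $3h/4\ge h/2+1$, so by Lemma \ref{lem:luroth} the set has at most $2/\delta$ elements. Since $2/\delta+1\le3/\delta$, there are at most $2/\delta$ special correspondences in all. Thus $\cW_0$ has codimension at most $h/6$, and the rest follows from Lemma \ref{lem:luroth}.
\end{proof}

\subsection{The dimension of a family of cycles}

\begin{theorem}\label{thm:clifford}
Let $h/2\le R\le(2-\epsilon)h$ and let $K=k(\xi_1,\ldots,\xi_R)$ be a field extension of $k$. Assume that $Q(\xi_i)\neq0$, that the points $\phi(\xi_i)\in\PP^1(K)$ are distinct, and that for some fixed choice of signs
\begin{equation}\label{eq:abel}
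\sum_{i=1}^R\pm\, w(\xi_i)\,\mathrm d\xi_i=0\quad\text{in }\Omega_{K/k}\text{ for all }w\in\cW.
\end{equation}
Then the transcendence degree of $K/k$ is at most $R/2-\eta h$.
\end{theorem}

The identities (\ref{eq:abel}) are the abelian relations of web geometry (see \cite{PP}). Step 1 of the proof, which gives the bound $R/2$, is the classical tangent space argument. We will use the following lemma.

\begin{lem}\label{lem:indep}
Let $K_1,\ldots,K_l$ be subextensions of $K/k$ which are algebraically independent over $k$. Let $u_i:\cW\to K_i$ be $k$-linear maps of rank at least $l$. Then $u_1,\ldots,u_l$ are linearly independent over $K$.
\end{lem}

\begin{proof}
Suppose that $u_c$ is a $K$-linear combination of $u_1,\ldots,u_{c-1}$, and put $F=K_1\cdots K_{c-1}$. Choose $w_1,\ldots,w_c\in\cW$ such that the $u_c(w_j)$ are linearly independent over $k$. There is a nonzero vector $(a_j)\in F^c$ with $\sum_ja_ju_i(w_j)=0$ for all $i<c$. Then $\sum_ja_ju_c(w_j)=0$ as well. This is impossible, because algebraically independent extensions of an algebraically closed field are linearly disjoint.
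\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clifford}]
Let $m$ be the transcendence degree and suppose that $m>R/2-\eta h$. Then $m\ge h/5$ and $R-m<h$. Among the $\xi_i$ choose $x_1,\ldots,x_m$ whose differentials form a basis of $\Omega_{K/k}$. They form a separating transcendence basis. Denote the remaining $\xi_i$ by $y_1,\ldots,y_{R-m}$, and write $\ev(\xi)$ for the map $w\mapsto w(\xi)$. The coefficient of $\mathrm dx_i$ in (\ref{eq:abel}) gives
\begin{equation}\label{eq:coeff}
\pm\ev(x_i)+\sum_j\pm\frac{\partial y_j}{\partial x_i}\ev(y_j)=0\qquad(1\le i\le m).
\end{equation}
Let $I_j$ be the set of $i$ such that $x_i$ occurs in the minimal polynomial of $y_j$ over $k(x_1,\ldots,x_m)$. By separability, $\partial y_j/\partial x_i=0$ for $i\notin I_j$.

\medskip\noindent\framebox{Step 1. The $y_j$ impose few conditions.}
By (\ref{eq:coeff}) the maps $\ev(\xi_i)$ span a $K$-space of dimension at most $R-m<h$. Each $\ev(x_i)$ has rank $h$, so by Lemma \ref{lem:indep} any $\min(m,h)$ of them are independent. It follows that all $m$ are independent and that $m\le R-m$. In particular $m\le(1-\epsilon/2)h$. Modulo the span of the $\ev(x_i)$, the maps $\ev(y_j)$ span a space of dimension at most $R-2m<2\eta h$.

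\medskip\noindent\framebox{Step 2. Few $y_j$ depend on two or more variables.}
Let $\mathcal B=\{j:|I_j|\ge2\}$. We claim that $|\mathcal B|\le\rho$.

Let $z_1,\ldots,z_{m+2}$ be indeterminates and let $L$ be an algebraic closure of $k(z_1,\ldots,z_{m+2})$. For each injection $\gamma:\{1,\ldots,m\}\to\{1,\ldots,m+2\}$ choose a $k$-embedding $K\to L$ with $x_i\mapsto z_{\gamma(i)}$, and denote it by $\gamma$ as well. Put $t=\lceil24/\delta^2\rceil\le25/\delta^2$ and take injections $\gamma_1,\ldots,\gamma_t$. By Step 1, the maps $\ev(\gamma_ay_j)$ for all $a$ and $j$ span an $L$-space of dimension at most
$$m+2+2t\eta h\le(1-\epsilon/4)h+2<h.$$
So a nonzero element of $\cW\otimes L$ vanishes at all the points $\gamma_ay_j$. Therefore at most $N$ of these points are distinct.

Now choose the $\gamma_a$ independently and uniformly at random. Call a pair $(a,j)$ with $j\in\mathcal B$ \emph{good} if $\gamma_a(I_j)\neq\gamma_b(I_{j'})$ for all $b\neq a$ and all $j'$. Since $2\le|I_j|\le m$, the set $\gamma_a(I_j)$ is uniformly distributed among at least $\binom{m+2}2\ge h^2/50$ sets. Hence $(a,j)$ fails to be good with probability at most $50tR/h^2\le1/2$. For some choice of the $\gamma_a$ there are then at least $t|\mathcal B|/2$ good pairs.

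Distinct good pairs give distinct points $\gamma_ay_j$. Indeed, the $y_j$ are distinct, and the minimal polynomial of $\gamma_ay_j$ over $k(z_1,\ldots,z_{m+2})$ determines $\gamma_a(I_j)$. Thus $|\mathcal B|\le2N/t\le\rho$, as claimed.

\medskip\noindent\framebox{Step 3. Most $x_i$ have at least two companions.}
Let $A_i=\{j:I_j=\{i\}\}$ and $K_i=k(x_i,\,y_j:j\in A_i)$. With the signs of (\ref{eq:coeff}), define
$$u_i=\pm\ev(x_i)+\sum_{j\in A_i}\pm\frac{\partial y_j}{\partial x_i}\ev(y_j):\ \cW\to K_i.$$
By (\ref{eq:coeff}) every $u_i$ lies in the $K$-span of the $\ev(y_j)$ with $j\in\mathcal B$, which has dimension at most $\rho$. By Lemma \ref{lem:indep} with $l=\lfloor\rho\rfloor+1$, at most $\rho$ of the maps $u_i$ have rank greater than $\rho$.

Suppose that $u_i$ has rank at most $\rho$. Then $A_i\neq\emptyset$, because $\ev(x_i)$ has rank $h$. If $A_i=\{j\}$, then $(x_i,y_j)$ is the generic point of a curve $Z$, and $\ker u_i=\cW_{Z,s}$ for a suitable sign $s$. So $(Z,s)$ is special, and Lemma \ref{lem:phi} gives $\phi(x_i)=\phi(y_j)$, contrary to our assumption. Hence $|A_i|\ge2$.

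The sets $A_i$ are disjoint, so
$$R\ge m+2(m-\rho)>\frac{3R}2-3\eta h-\frac h6.$$
This gives $R<h/3+6\eta h<h/2$, a contradiction.
\end{proof}

\section{Bounding the off-diagonal terms}\label{sec:off}

In this section and the next we fix $0<\delta,\epsilon\le1$, put $\eta=\epsilon\delta^2/200$ and $\kappa=\eta/4$, and assume
\begin{equation}\label{eq:q0}
\log_2q\ge\frac{14}{\eta\delta}=\frac{2800}{\epsilon\delta^3}.
\end{equation}
Unless stated otherwise, $\cF=\{\chi_0\chi_f:f\in H\}$ is a complete family with $h\ge\delta N$, and $N$ is large. Implied constants depend only on $\delta,\epsilon$ and $n$.

Let $Q\in\F_q[x]$ be the monic polynomial defining the finite part of $\m$, and let $X\subset\mathbb A^1$ be the complement of its zeros. For $f\in\cL(D)$ the poles of $\mathrm df$ are bounded by $\m$, which means that $f'=P/Q$ with $\deg P\le N$. We apply section \ref{sec:clifford} to the $k$-span $\cW$ of $\{f':f\in H\}$. Note that $h\le N+1$. The Galois group of $k/\F_q$ permutes the special correspondences, so $\cW_0$ is defined over $\F_q$ and we may take $\phi\in\F_q(x)$.

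Let $X_\br=\prod_jX(\F_{q^{|r_j|}})$ and $R=|\br|$. For $\ba\in X_\br$ define $\chi(\ba)=\prod_j\chi_{r_j}(\alpha_j)$, and define $\ell_\ba\in H^*$ by
$$\ell_\ba(f)=\sum_{j=1}^n\sgn(r_j)\sum_{0\le i<|r_j|}f\big(\alpha_j^{q^i}\big).$$
Then
\begin{equation}\label{eq:orth}
(\chi_0\chi_f)(\ba)=\chi_0(\ba)\,e_{\ell_\ba}(f).
\end{equation}
We say that $\ba$ is \emph{free} if the $R$ points $\phi(\alpha_j^{q^i})$, $0\le i<|r_j|$, are distinct. For $\ell\in H^*$ let $S_\br(\ell)$ be the set of free $\ba\in X_\br$ with $\ell_\ba=\ell$.

\subsection{Counting free tuples}

\begin{lem}\label{lem:long}
If $h/2\le R\le(2-\epsilon)h$ then $|S_\br(\ell)|\le R^nq^{R/2-\eta h/2}$. This holds for all $n$ once $N$ is large in terms of $\delta,\epsilon$.
\end{lem}

\begin{proof}
Attach to $\ba$ the polynomial $a=\prod_{r_j>0}\prod_{0\le i<r_j}(x-\alpha_j^{q^i})\in\F_q[x]$ and the analogous polynomial $b$ formed from the $r_j<0$. The pair $(a,b)$ determines $\ba$ up to $R^n$ possibilities. We describe the possible pairs by quadratic equations.

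Let $d=\deg D\le N+1$ and let $g$ be the monic polynomial defining the finite part of $D$. Then $\cL(D)$ is spanned by the $x^j/g$ with $0\le j\le d$. If $a$ is monic and coprime to $g$, there are unique polynomials $a_1,a_2$ with $\deg a_1<\deg a$, $\deg a_2<\deg g$ and unique scalars $c_0,\ldots,c_d$ such that
\begin{equation}\label{eq:quadrics}
a'=a_1g+a_2a,\qquad a_1-a\sum_{j=0}^dc_jx^{-j-1}=O\big(x^{\deg a-d-2}\big)\ \text{ at }\infty.
\end{equation}
Since $a'/(ag)=a_1/a+a_2/g$, summing the residues of $x^ja'/(ag)$ at the roots of $a$ gives $c_j=\sum_{a(\xi)=0}\xi^j/g(\xi)$.

Regard the coefficients of the monic polynomials $a,b$ and of their auxiliary data as unknowns. The conditions (\ref{eq:quadrics}) for $a$ and $b$ amount to at most $R+4d+2\le7N$ equations of degree at most $2$. The conditions
\begin{equation}\label{eq:fibre}
\sum_{a(\xi)=0}f(\xi)-\sum_{b(\xi)=0}f(\xi)=\ell(f)\qquad(f\in H)
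\end{equation}
become linear equations in the $c_j$ of $a$ and $b$. Within the solution set of all these equations, consider the open subset where the $R$ roots of $ab$ lie in $X$ and have distinct images under $\phi$. Let $V$ be its closure. By B\'ezout's inequality \cite[Example 8.3.1]{Ful}, the degrees of the irreducible components of $V$ have sum at most $2^{7N}$.

At the generic point of a component, the roots $\xi_i$ of $ab$ generate a finite extension of its function field, because $a,b$ determine the auxiliary data. Differentiating (\ref{eq:fibre}) gives (\ref{eq:abel}). By Theorem \ref{thm:clifford} we have $\dim V\le R/2-\eta h$.

An affine variety over $\F_q$ of dimension $m$ whose components have total degree $e$ has at most $eq^m$ rational points \cite[Lemma 2.1]{CM}. Hence there are at most $2^{7N}q^{R/2-\eta h}$ pairs $(a,b)$. Finally $2^{7N}\le q^{\eta h/2}$ by (\ref{eq:q0}).
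\end{proof}

For small $R$ the factor $2^{7N}$ would be too large. We avoid it by concatenating many short tuples. This is a form of the product set argument used to count small integers in a multiplicative subgroup, see e.g. \cite{BKS}.

\begin{prop}\label{prop:free}
If $R\le(2-\epsilon)h$ then $|S_\br(\ell)|\ll N^nq^{(1/2-\kappa)R}$ for every $\ell\in H^*$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $S=S_\br(\ell)$ and $t=\max(1,\lfloor h/R\rfloor)$. Then $h/2\le tR\le(2-\epsilon)h$.

Let $\Sigma\subset\PP^1(k)$ be a Galois-stable set of at most $2h$ points. If $\ba\in S$ has $\phi(\alpha_j)\in\Sigma$ for some $j$, then there are $O(N)$ possibilities for $\alpha_j$. The other coordinates form a free tuple whose linear form is determined by $\ell$ and $\alpha_j$. By induction, the number of such $\ba$ is at most $CN^nq^{(1/2-\kappa)R}$ for a constant $C$.

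If $|S|\le2CN^nq^{(1/2-\kappa)R}$ we are done. Otherwise we can choose $t$ elements of $S$ one after another, with at least $|S|/2$ choices at each step, so that their concatenation is free. Its linear form is $t\ell$. Lemma \ref{lem:long} gives
$$(|S|/2)^t\le(2h)^{nt}q^{tR/2-\eta h/2}.$$
Since $h/t\ge R/2$, we obtain $|S|\le2(2h)^nq^{R/2-\eta R/4}$.
\end{proof}

\subsection{Counting off-diagonal tuples}

For $\ba\in X_\br$ let $P_j$ be the closed point of $\PP^1_{\F_q}$ under $\phi(\alpha_j)$. Its degree divides $r_j$. We group the indices into \emph{blocks} according to the value of $P_j$. For a block $B$ with common point $P_B$ put $R_B=\sum_{j\in B}|r_j|$. The positive integer $R_B/\deg P_B$ is the \emph{weight} of $B$. Thus $\ba$ is free exactly when all its blocks have weight $1$. We call $\ba$ \emph{diagonal} if all its blocks have weight $2$, and \emph{off-diagonal} otherwise.

For a given set $B$ of indices and $e\ge1$ we have
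\begin{equation}\label{eq:block}
\#\{(\alpha_j)_{j\in B}\text{ forming one block of weight at least }e\}\ll N^{|B|}q^{R_B/e}.
\end{equation}
Indeed there are $O(q^{R_B/e})$ choices for $P_B$, and then at most $\deg\phi\cdot\deg P_B\ll N$ choices for each $\alpha_j$.

\begin{prop}[Off-diagonal estimate]\label{prop:off}
Let $R\le(2-\epsilon)h$ and $\ell\in H^*$. The number of off-diagonal $\ba\in X_\br$ with $\ell_\ba=\ell$ is $O(N^nq^{R/2-\kappa r_{\min}})$.
\end{prop}

\begin{proof}
Fix the partition into blocks, and fix which blocks have weight $1$, weight $2$ and weight at least $3$. First choose the coordinates in the blocks of weight at least $2$, using (\ref{eq:block}). The remaining coordinates form a free tuple with a prescribed linear form, and we count these by Proposition \ref{prop:free}. Compared with $N^nq^{R/2}$, a block $B$ of weight at least $3$ saves a factor $q^{R_B/6}$ and a block of weight $1$ saves $q^{\kappa R_B}$. There is at least one block of these two kinds.
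\end{proof}

\section{$n$-level density for a linear family}\label{sec:density}

\subsection{A formula for the means of trace products}

A block of weight $2$ is either a singleton $\{j\}$ with $|r_j|=2\deg P_j$, or a pair $\{i,j\}$ with $|r_i|=|r_j|=\deg P_j$. For a set $B$ of one or two indices define
$$C_B(\chi)=(-1)^{|B|}q^{-R_B/2}\sum\ \prod_{j\in B}\chi_{r_j}(\alpha_j),$$
where the sum is over all $(\alpha_j)_{j\in B}$ forming one block of weight $2$. Put
$$\cD_\br(\chi)=\sum_{\pi\in\Pi_n}\prod_{B\in\pi}C_B(\chi),\qquad\Xi(\br)=\sum_{\pi\in\Pi_n}\ \prod_{\{i,j\}\in\pi}|r_i|\,\mathbf 1_{|r_i|=|r_j|},$$
the last product being over the pairs in $\pi$. Counting terms gives $C_{\{j\}}\ll1$ and $C_{\{i,j\}}\ll|r_i|\mathbf 1_{|r_i|=|r_j|}$. Hence
\begin{equation}\label{eq:majorant}
\cD_\br(\chi)\ll\Xi(\br).
\end{equation}

\begin{prop}\label{prop:wick}
Let $|\br|\le(2-\epsilon)h$ and $\ell\in H^*$. Writing $\chi=\chi_0\chi_f$, we have
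$$\Big\langle e_\ell(f)\Big(\prod_jT_\chi^{r_j}-\cD_\br(\chi)\Big)\Big\rangle_{f\in H}\ll N^nq^{-\kappa r_{\min}}.$$
\end{prop}

\begin{proof}
The point $\infty$ contributes at most $q^{-|r|/2}$ to (\ref{eq:explicit}), and $|T^r_\chi|\le N$. Therefore
$$\prod_jT_\chi^{r_j}=(-1)^nq^{-R/2}\sum_{\ba\in X_\br}\chi(\ba)+O(N^nq^{-r_{\min}/2}).$$
The diagonal tuples with block partition $\pi$ correspond to those terms of $\prod_{B\in\pi}C_B(\chi)$ in which the points $P_B$ are distinct. In any other term, two parts of $\pi$ together form a block of weight $4$. By (\ref{eq:block}) there are $O(N^nq^{R/2-r_{\min}/2})$ such terms. So the diagonal tuples contribute $\cD_\br(\chi)+O(N^nq^{-r_{\min}/2})$.

By (\ref{eq:orth}), the mean of $e_\ell(f)\chi(\ba)$ vanishes unless $\ell_\ba=-\ell$. Proposition \ref{prop:off} now bounds the contribution of the off-diagonal tuples.
\end{proof}

\begin{corollary}\label{cor:second}
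For $1\le|r|\le h/2$ we have $\mean{|T^r_\chi|^2}_{\chi\in\cF}\ll N^{2-\kappa}$.
\end{corollary}

\begin{proof}
If $q^{|r|}\le N$ then $|T_\chi^r|^2\ll N$ by (\ref{eq:explicit}). Otherwise, Proposition \ref{prop:wick} and (\ref{eq:majorant}) with $\br=(r,-r)$ give the bound $O(|r|+N^2q^{-\kappa|r|})$.
\end{proof}

\subsection{Evaluating the diagonal terms}

We treat two cases together. In the case $G=\U$ we make no further assumption, and we call $(\Delta,-1)$ the \emph{forced} correspondence. In the case $G=\USp$ we assume that $\cF$ consists of characters $\chi_f$, where $f$ has polar divisor $D$ and $f\circ\iota=-f$ for a given involution $\iota\in\mathrm{PGL}_2(\F_q)$. The forced correspondences are then $(\Delta,-1)$ and $(\Gamma_\iota,+1)$.

Let $Y\subset\PP^1\times\PP^1$ be the reduced curve $\phi(x)=\phi(y)$. In the symplectic case $\cW_{\Gamma_\iota,+1}=\cW$. Hence $\Gamma_\iota\subset Y$ by Lemma \ref{lem:phi}, and $h\le N/2+1$ by Lemma \ref{lem:luroth}. Moreover $N$ is even, since $D$ is stable under $\iota$ and a pole at a fixed point of $\iota$ has odd order. In both cases Theorem \ref{thm:rmt} applies to all $\br$ with $|\br|\le(2-\epsilon)h$.

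We call $\chi\in\cF$ \emph{exceptional} if it has a symmetry $(Z,s)$ with $Z\subset Y$ which is not forced.

\begin{prop}[Diagonal estimate]\label{prop:diag}
If $\chi$ is not exceptional and $|\br|\le(2-\epsilon)h$, then
$$\cD_\br(\chi)=M_G^\br+O(N^{n+2}q^{-r_{\min}/4}).$$
\end{prop}

\begin{proof}
By Theorem \ref{thm:rmt} it suffices to show that $C_B(\chi)=c_B+O(N^2q^{-r_{\min}/4})$.

The curve $Y$ has bounded degree. On each component $Z$, the character $(x^*\chi)(y^*\chi)^s$ has conductor of degree $O(N)$, and it is geometrically nontrivial unless $(Z,s)$ is forced. By Weil's bound, a geometrically nontrivial character with such a conductor has sum $O(Nq^{r/2})$ over the $\F_{q^r}$-points of a curve of bounded genus. Singular points, points on components not defined over $\F_{q^r}$ and points outside $X\times X$ number $O(N)$.

\medskip\noindent\framebox{Pairs.}
Let $B=\{i,j\}$. Both $C_B$ and $c_B$ vanish unless $|r_i|=|r_j|=r$, say. For each term of $C_B$, exactly one of the $r$ conjugates $\beta$ of $\alpha_j$ satisfies $\phi(\beta)=\phi(\alpha_i)$. Dropping the condition $\deg P_B=r$ adds $O(q^{r/2})$ pairs $(\alpha_i,\beta)$. Hence
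$$C_B(\chi)=rq^{-r}\sum_{(\alpha,\beta)\in(Y\cap X^2)(\F_{q^r})}\chi_{r_i}(\alpha)\chi_{r_j}(\beta)+O(rq^{-r/2}).$$
Put $s=\sgn(r_ir_j)$. If $(Z,s)$ is forced, the summand equals $1$ on $Z$, and $Z$ contributes $q^r+O(N)$ to the sum. Every other component contributes $O(Nq^{r/2})$. This gives $c_B$ with an admissible error.

\medskip\noindent\framebox{Singletons.}
Let $B=\{j\}$. Both $C_B$ and $c_B$ vanish unless $|r_j|=2r$ is even. In that case, up to $O(q^{-r/2})$, the quantity $C_B(\chi)$ is $-q^{-r}\sum\chi_{r_j}(\alpha)$, summed over the $\alpha\in X(\F_{q^{2r}})$ with $(\alpha,\alpha^{q^r})\in Y$. These pairs are $\F_{q^r}$-points of the quadratic twist of $Y$ by the involution $(x,y)\mapsto(y,x)$. The character $(x^*\chi)(y^*\chi)$ descends to this twist, and its value at $(\alpha,\alpha^{q^r})$ is $\chi_{2r}(\alpha)$. For $\chi=\chi_f$ it is the character attached to $f(x)+f(y)$.

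So each component contributes $O(Nq^{r/2})$ to the sum, except for $\Gamma_\iota$ in the symplectic case. On $\Gamma_\iota$ the summand equals $1$, and the twist of $\Gamma_\iota$ has $q^r+1$ points. Again we obtain $c_B$.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem}\label{thm:complete}
Assume (\ref{eq:q0}) and $\sigma\le(2-\epsilon)\delta$. Let $\cF$ be a complete family with $h\ge\delta N$, and let $\nu$ be the proportion of its members which are exceptional. Then
$$E_n(\cF)\ll\nu+N^{-\kappa/4}.$$
\end{theorem}

\begin{proof}
Put $\Lambda_i=(\log N)^{i+1}$ and $\Lambda=\Lambda_{n+1}$. From the definition of $\Xi$ we have
\begin{equation}\label{eq:sumxi}
\sum_{|\br|\le\sigma N}\Xi(\br)\ll N^n,\qquad\sum_{\substack{|\br|\le\sigma N\\ r_{\min}\le\Lambda}}\Xi(\br)\ll\Lambda N^{n-1}.
\end{equation}
Also $|M_G^\br|\le\Xi(\br)$ by Theorem \ref{thm:rmt}.

For each $\br$ choose $0\le i\le n$ such that no $|r_j|$ lies in $(\Lambda_i,\Lambda_{i+1}]$. Call $r_j$ \emph{small} if $|r_j|\le\Lambda_i$. Let $A(\chi)$ be the product of the $T_\chi^{r_j}$ over the small $r_j$, and let $\br'$ be the vector of the other entries. By (\ref{eq:explicit}), $A(\chi_0\chi_f)$ is a linear combination of the functions $e_\ell(f)$, with coefficients of total absolute value at most $q^{2n\Lambda_i}$. Proposition \ref{prop:wick} gives
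\begin{equation}\label{eq:split}
M_\cF^\br=\mean{A\,\cD_{\br'}}+O\left(N^nq^{2n\Lambda_i-\kappa\Lambda_{i+1}}\right)=\mean{A\,\cD_{\br'}}+O(1/N).
\end{equation}
These error terms contribute $O(1/N)$ to $E_n$.

\medskip\noindent\framebox{No small entries.}
Here $A=1$ and $r_{\min}>\log^2N$. We use Proposition \ref{prop:diag} for the members that are not exceptional and (\ref{eq:majorant}) for the others. This gives $M_\cF^\br-M_G^\br\ll\nu\,\Xi(\br)+1/N$. By (\ref{eq:sumxi}) the contribution to $E_n$ is $O(\nu+1/N)$.

\medskip\noindent\framebox{Exactly $m\ge1$ small entries.}
By Corollary \ref{cor:second} and the bound $|T_\chi^r|\le N$ we have $\mean{|A|}\ll N^{m-\kappa/2}$. So the main term in (\ref{eq:split}) is $O(N^{m-\kappa/2}\Xi(\br'))$. There are $O(\Lambda^m)$ choices for the small entries, and $\sum_{\br'}\Xi(\br')\ll N^{n-m}$. Hence these main terms contribute $O(\Lambda^nN^{-\kappa/2})$ to $E_n$. By (\ref{eq:sumxi}) the corresponding $M_G^\br$ contribute $O(\Lambda/N)$.
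\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $h\le N+1$ we have $\delta\le1$. Choose $\delta'\in(\sigma/2,\delta)$ and $0<\epsilon\le1$ with $\sigma\le(2-\epsilon)\delta'$. Define $q_0(\delta,\sigma)$ by (\ref{eq:q0}) with $\delta'$ in place of $\delta$.

Decompose the uniform measure on $\cF$ by Lemma \ref{lem:complete}. For large $N$, every complete subfamily that occurs has dimension at least $\delta'N$, so Theorem \ref{thm:complete} applies to it. Its map $\phi$ is one of the finitely many elements of $\F_q(x)$ of degree at most $2/\delta'$. Hence each exceptional member has a symmetry from a fixed finite list of correspondences, none of them forced. By the hypothesis on the type, the average of $\nu$ over the subfamilies tends to $0$. By the triangle inequality $E_n(\cF)\to0$, and Lemma \ref{lem:fourier} completes the proof.
\end{proof}

\section{Applications to specific families}\label{sec:app}

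\subsection{Groups of Dirichlet characters}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $\mathcal G_p$ be the Sylow $p$-subgroup of $\mathcal G$ and $\mathcal G[p]$ its $p$-torsion. The index $[\mathcal G_p:\mathcal G[p]]$ is the number of $p$-th powers in $\mathcal G_p$. It is at most the number of $p$-th powers in the Sylow $p$-subgroup of $(\F_p[x]/Q)^\times$, which is
$$\prod_{P^e\|Q}p^{\lfloor(e-1)/p\rfloor\deg P}\le p^{(\deg Q)/p}.$$

By Artin-Schreier theory, each element of $\mathcal G[p]$ equals $\chi_f$ for a unique $f\in\F_p(x)$ whose partial fraction expansion over $k$ has no polar terms of order divisible by $p$. Such an $f$ lies in $\cL(D)$, where $D$ is the divisor of zeros of $Q/\operatorname{rad}Q$. These $f$ form an $\F_p$-vector space $H$, on which differentiation kills only constants. Hence $h\ge(\delta-1/p)\deg Q-1$.

Now $\cF$ is a disjoint union of linear families attached to $H$, one for each coset of $\mathcal G[p]$ that meets $\cF$. Here $\m$ is the divisor of zeros of $Q$, with $\infty$ added for cosets of odd characters. The matrix means have the same limit for the two resulting values of $N$. Fix $\delta_1\in(\sigma/2,\delta)$ and take $p$ so large that $\delta-1/p>\delta_1$ and $p\ge q_0(\delta_1,\sigma)$. The proof of Theorem \ref{thm:main}(i) applies to this union without change, since Lemma \ref{lem:complete} and Theorem \ref{thm:complete} allow any $\chi_0$.
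\end{proof}

\subsection{Sparse polynomials and short intervals}

By Theorem \ref{thm:complete} and Lemma \ref{lem:fourier}, to prove the corollaries it suffices to decompose each family into complete ones and to show that the proportion of exceptional members tends to $0$. Note that $(\Delta,+1)$ is never a symmetry of a member $f$, because $2f$ has a pole of order prime to $p$. In the symplectic case the same applies to $(\Gamma_\iota,-1)$.

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Fixing the leading coefficient gives complete families, for which $\cW$ is spanned by monomials. The maps $x\mapsto cx$ with $c\in k^\times$ permute the special correspondences, so $\cW_0$ is also spanned by monomials. We may therefore take $\phi=x^m$, with $m$ bounded. The components of $Y$ are the lines $y=\zeta x$ with $\zeta^m=1$.

Such a line, with sign $s$, is a symmetry of $\sum a_jx^j$ if and only if $a_j(1+s\zeta^j)=0$ for all $j$, since the exponents are prime to $p$. The probability of this tends to $0$ unless $\zeta^j=-s$ for all but finitely many $j\in J$. In that case the order of $\zeta^2$ divides all but finitely many $j\in J$, so $\zeta=\pm1$. The pair $(\zeta,s)=(1,+1)$ is impossible. The pair $(-1,-1)$ is excluded because $J$ has infinitely many odd elements. The pair $(-1,+1)$ is excluded if $J$ has infinitely many even elements, and is forced if it has none.
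\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:short}]
The family is complete, and $\cW$ consists of polynomials of degree less than $\lambda d$. By Lemma \ref{lem:phi} we have $\dim\cW_0\ge\frac56\cdot\frac23\lambda d-O(1)$. Lemma \ref{lem:luroth}(i), with $\lambda d$ in place of $N$, gives $\deg\phi\le\frac95+o(1)$. So $Y=\Delta$ and no member is exceptional.
\end{proof}

\subsection{The polynomial, odd polynomial and ordinary families}

For the polynomial family of \cite{EP} we have $D=d\cdot\infty$, and $H$ is spanned by $1$ and the $x^j$ with $j\le d$, $p\nmid j$. For the odd polynomial family only odd $j$ are kept. For the ordinary family with fixed denominator, $D$ is reduced of degree $d$ and $H=\cL(D)$. The ratio $h/N$ tends to $1-1/p$, $(1-1/p)/2$ and $1/2$ respectively.

\begin{proof}[Proof of Corollary \ref{cor:EP}]
We decompose by Lemma \ref{lem:complete}. By Lemmas \ref{lem:luroth} and \ref{lem:phi}, each complete subfamily has $\deg\phi\le\frac{6N}{5h}+o(1)$.

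For the polynomial family this gives $\deg\phi=1$. For the odd polynomial family it gives $\deg\phi\le3$. As $\phi(x)=\phi(-x)$, the degree is $2$ and $Y=\Delta\cup\Gamma_\iota$. In both cases no member is exceptional.

For the ordinary family we get $\deg\phi\le2$. So an exceptional $f$ has a symmetry $(\Gamma_\iota,s)$ for one of the finitely many involutions $\iota\in\mathrm{PGL}_2(\F_q)$. The function $f+sf\circ\iota$ has at most simple poles and is of the form $g^p-g$, so it is constant. Then $D$ is stable under $\iota$, and $f$ is determined up to a constant by its polar parts at one point of each of the at most $d/2+1$ orbits. This leaves at most $q^{d/2+2}$ members for each pair $(\iota,s)$. By Lemma \ref{lem:complete} the family has at least $q^{d-o(d)}$ members, so the exceptional proportion tends to $0$.
\end{proof}

\end{document}
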